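\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Twistings of the free tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newenvironment{pf}{\noindent Proof:\newline}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle
\begin{abstract}
We give an elementary proof of Davydov's classification of the associativity constraints of the free tensor category, over any field of characteristic zero. The only fact assumed about Hecke algebras is their standard basis. We also give a short proof of his description of the Hilbert series of quasimonoidal functors, which needs no theory of totally positive sequences.
\end{abstract}

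\tableofcontents

\section{introduction}
A semisimple monoidal category carries two kinds of data: the multiplication table of its simple objects and the associativity constraint. A twisting keeps the first and changes the second. Davydov \cite{dav} described twistings cohomologically and worked them out for the free tensor category $\T$ (section 2).

His paper ends with the result which we take as its main theorem \cite[Proposition 14]{dav}. An associativity constraint of $\T$ has a numerical invariant $a=q/(1+q)^2$, and every nonzero value of $a$ for which $q$ is not a nontrivial root of unity belongs to exactly one constraint, up to equivalence. A companion result \cite[Proposition 10]{dav} classifies the functors from $\T$ to vector spaces which respect the multiplication table. We prove both, in the order in which they appear there. The two proofs are independent.

For the functors Davydov used the analytic classification of totally positive sequences \cite{asw,edr} and a theorem of Salem. Borger and Grinberg \cite{bg} dispensed with Salem's theorem. Skryabin \cite{skr} gave a self-contained proof, which obtains rationality of the Hilbert series algebraically and then, following \cite{asw}, removes its poles one at a time while preserving total positivity. We replace this induction by one inequality, which locates all zeros and poles at once (section 3).

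For the constraints Davydov constructed a functor from a Hecke category and examined it on Grothendieck rings, a plan which goes back to Kazhdan and Wenzl \cite{kw}. We keep the plan. Its weight lay in three ingredients: the representation theory of Hecke algebras \cite{dj,mur}, the Littlewood--Richardson rule for these algebras, and a rigidity theorem for positive endomorphisms of $K_0(\T)$ \cite[Proposition 12]{dav}. Here the first two are replaced by a single Gram--Schmidt argument, without Specht modules, Murphy elements or specialization from generic $q$ (section 4). The third is replaced by a short observation on the common kernel of some projectors (section 5).

The main theorem is Proposition \ref{main}. Its proof includes the case when $q$ lies outside the ground field. As a by-product we find that the excluded nonzero values of $a$ do not occur at all.

\section{free tensor category}
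Let $k$ be a field of characteristic zero; categories and functors are linear over $k$. The {\em free tensor category} is
$$\T=\bigoplus_{n\geq 0}k[S_n]\mbox{-mod},$$
with induction as tensor product. Its simple objects $S^\lambda X$ are indexed by partitions and have only scalar endomorphisms. We write $X=S^{(1)}X$ and $\Lambda^2X=S^{(1,1)}X$. A linear functor on $\T$ can be prescribed arbitrarily on simple objects, and these values determine it up to isomorphism. The same holds for bilinear functors.

We use the classical character theory of symmetric groups \cite[Chapter I]{mcd}. It identifies $K_0(\T)$ with the ring of symmetric functions
$$\Sym={\mathbb Z}[h_1,h_2,\dots]={\mathbb Z}[e_1,e_2,\dots],\qquad [S^\lambda X]=s_\lambda,\quad h_n=s_{(n)},\quad e_n=s_{(1^n)},$$
and $\dim\Hom$ with the scalar product for which the $s_\lambda$ are orthonormal. For a composition $\alpha$ of $n$ with Young subgroup $S_\alpha$, the product $h_\alpha=\prod h_{\alpha_i}$ is the class of the permutation module $k[S_n/S_\alpha]$. We have
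\begin{equation}\label{young}
\langle h_\alpha,h_\beta\rangle=|S_\beta\backslash S_n/S_\alpha|,\qquad
h_\lambda=s_\lambda+\sum_{\mu>\lambda}\langle s_\mu,h_\lambda\rangle s_\mu ,
\end{equation}
where the partitions $\lambda,\mu$ of $n$ are ordered lexicographically. The power sums are denoted by $\pi_l$. By the Frobenius formula, a permutation $w$ with cycles of lengths $l_1,l_2,\dots$ satisfies $\sum_\lambda\chi^\lambda(w)s_\lambda=\prod\pi_{l_i}$.

\section{quasimonoidal functors. Hilbert series}
A functor $F:\T\to k\mbox{-mod}$ is {\em quasimonoidal} if $F(A\otimes B)\simeq F(A)\otimes F(B)$ for all $A,B$. A ring homomorphism $f:\Sym\to{\mathbb Z}$ is induced by such a functor exactly when all $f(s_\lambda)\geq0$, since one can then put $F(S^\lambda X)=k^{f(s_\lambda)}$. The {\em Hilbert series} of $f$ is $H_f(t)=\sum_{n\geq0}f(e_n)t^n$.

In the next proof rationality comes from rectangular Schur functions, as in \cite{skr}; the growth argument for their vanishing is familiar from \cite{del}. The averages of transpositions are borrowed from the approach of Olshanski and Okounkov to the infinite symmetric group \cite{ok}. Detecting real roots by a quadratic form is Hermite's method.

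\begin{prop}
A ring homomorphism $f:\Sym\to{\mathbb Z}$ is induced by a quasimonoidal functor if and only if
$$H_f(t)=\frac{\prod_i(1+a_it)}{\prod_j(1-b_jt)}$$
for finite, possibly empty, families of positive real numbers $a_i,b_j$.
\end{prop}
\begin{pf}
If $H_f$ has this form, then $f(s_\lambda)=\sum_\mu s_\mu(a)s_{\lambda'/\mu'}(b)\geq0$ by the addition formula for Schur functions \cite[I.5]{mcd}.

Conversely, let all $f(s_\lambda)\geq0$ and put $d=f(h_1)$. Let $W_N$ be the complex unitary representation of $S_N$ with character $\sum_\lambda f(s_\lambda)\chi^\lambda$. A permutation with cycles of lengths $l_i$ has trace $\prod f(\pi_{l_i})$ on it, and in particular $\dim W_N=d^N$. If $d=0$ then $H_f=1$, so let $d>0$.

The $r\times r$ square has at least $1!\,2!\cdots r!\cdots2!\,1!$ standard tableaux: fill the antidiagonals in turn, each in any order. Since $m!/d^m\to\infty$, this exceeds $d^{r^2}$ for all large $r$. The corresponding irreducible representation then does not fit into $W_{r^2}$, so the Jacobi--Trudi formula gives
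$$\det\big(f(e_{i+j+1})\big)_{0\leq i,j<r}=\pm f(s_{(r^r)})=0 .$$
By Kronecker's criterion\footnote{If $D_r=\det(c_{i+j})_{0\leq i,j<r}$ vanishes for all large $r$, then $\sum c_it^i$ is rational. Indeed, let $m$ be the last index with $D_m\neq0$, where $D_0=1$. Choose $\gamma_j$ so that $u_i=c_{i+m}+\sum_{j<m}\gamma_jc_{i+j}$ vanishes for $i<m$. If $u_N$ were the first nonzero term, column operations would give $D_{N+1}=\pm D_mu_N^{N+1-m}\neq0$. So the $c_i$ satisfy a linear recurrence.}
$H_f$ is rational. Write $H_f(t)=\prod_{z\in Z}(1+zt)^{m_z}$, where $Z\subset{\mathbb C}^*$ is finite and stable under conjugation, and the $m_z=m_{\bar z}$ are nonzero integers. Taking logarithms gives $f(\pi_l)=\sum m_zz^l$. It remains to show that every $m_zz$ is a positive real number.

Consider on $W_{N+1}$ the self-adjoint operator
$$J_N=\frac dN\sum_{i=1}^N(i,N+1).$$
For fixed $l\geq0$, the power $J_N^l$ is $d^l$ times the average of $N^l$ products of transpositions. The proportion of products with distinct factors tends to $1$. These are $(l+1)$-cycles and have trace $f(\pi_{l+1})d^{N-l}$, while the other traces are at most $d^{N+1}$ in absolute value. Hence $d^{-N}\tr J_N^l\to f(\pi_{l+1})$, and for every real polynomial $P$
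$$\sum_{z\in Z}m_zz\,P(z)^2=\lim_{N\to\infty}d^{-N}\tr\big(P(J_N)^2\big)\geq0 .$$
If some $m_zz$ were negative or non-real, interpolation would give a real $P$ which vanishes on $Z\setminus\{z,\bar z\}$ and has $m_zzP(z)^2=-1$. The sum would then be $-1$ or $-2$.
\end{pf}

\section{Hecke categories}
For $a\in k$ let $H_n$ be the $k$-algebra with generators $p_1,\dots,p_{n-1}$ and relations
\begin{equation}\label{rel}
\begin{gathered}
p_i^2=p_i,\qquad p_ip_j=p_jp_i\quad(|i-j|>1),\\
p_ip_{i+1}p_i-ap_i=p_{i+1}p_ip_{i+1}-ap_{i+1}.
\end{gathered}
\end{equation}
The objects of the {\em Hecke category} $\Hc_a$ are finite direct sums of pairs $(n,e)$, where $e\in H_n$ is an idempotent. The morphisms are $\Hom((n,e),(n,e'))=e'H_ne$, and zero between different $n$. The tensor product comes from the homomorphisms $H_m\otimes H_n\to H_{m+n}$ given by $p_i\otimes1\mapsto p_i$ and $1\otimes p_i\mapsto p_{m+i}$.

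For $a\neq0$ choose a root $q$ of $a(1+q)^2=q$ in an extension of $k$. Then $q\neq0,-1$, and the other root is $q^{-1}$. We call $a$ {\em admissible} if $a\neq0$ and
$$[n]=1+q+\dots+q^{n-1}\neq0\qquad\mbox{for all }n\geq1,$$
that is, if $q$ is not a nontrivial root of unity. This is the condition under which the proof in \cite{dav} works. The excluded values are written there as $1/(2(\cos\alpha+1))$, where $q=e^{i\alpha}$ and $\alpha$ is to be read as a rational multiple of $\pi$. In the rest of this section $a$ is admissible.

Over $k(q)$ put $T_i=q-(1+q)p_i$. Then $p_i^2=p_i$ becomes $(T_i-q)(T_i+1)=0$, and for idempotent $p_1,p_2$
$$T_1T_2T_1-T_2T_1T_2=-(1+q)^3\big(p_1p_2p_1-ap_1-p_2p_1p_2+ap_2\big).$$
So $H_n\otimes k(q)$ is the usual Hecke algebra. We quote only its basis theorem \cite[Chapter 1]{mat}: the products $T_w$ of the $T_i$ along reduced words for $w\in S_n$ do not depend on the words chosen, and form a basis.

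Let $\tau_i=(i,i+1)$ and $l(\tau_iw)>l(w)$. On the plane with basis $T_w,T_{\tau_iw}$, left multiplication by $T_i$ has the matrix
$$\begin{pmatrix}0&q\\1&q-1\end{pmatrix}.$$
We read off two standard facts from it.

First, its $q$-eigenvectors are the multiples of $T_w+T_{\tau_iw}$. Thus $h=\sum c_wT_w$ satisfies $p_ih=0$ exactly when $c_{\tau_iw}=c_w$ for all $w$, and similarly on the right. The element
$$x_n=\frac1{[1][2]\cdots[n]}\sum_wT_w$$
is therefore killed by all $p_i$ on both sides. Since $\sum_wq^{l(w)}=[1][2]\cdots[n]$, it fixes every vector killed by all $p_i$. So $x_n$ is an idempotent which projects any left or right module onto the common kernel of the $p_i$. It lies in $H_n$ itself, being the unique solution of the $k$-linear system $p_ix=0$, $\varepsilon(x)=1$, where the homomorphism $\varepsilon:H_n\to k$ sends each $p_i$ to $0$.

For a composition $\alpha$ of $n$ put $x_\alpha=x_{\alpha_1}\otimes x_{\alpha_2}\otimes\cdots$ and $M_\alpha=(n,x_\alpha)$. Over $k(q)$ the space $x_\beta H_nx_\alpha$ consists of the elements whose coefficients are constant on the double cosets $S_\beta wS_\alpha$. By (\ref{young}),
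\begin{equation}\label{gram}
\dim\Hom(M_\alpha,M_\beta)=\langle h_\alpha,h_\beta\rangle .
\end{equation}

Second, the matrix is self-adjoint for the bilinear form $(T_v,T_w)=\delta_{v,w}q^{l(w)}$. Hence $\theta(h)=(1,h)$ satisfies $\theta(T_vT_w)=(T_{v^{-1}},T_w)$, so the form $\theta(gh)$ is symmetric and nondegenerate. Given $0\neq u\in e'H_ne$, choose $h\in H_n$ with $\theta(hu)\neq0$ and put $v=ehe'$. Then $\theta(vu)=\theta(hue)=\theta(hu)$, so $vu\neq0$. If $(n,e)$ has only scalar endomorphisms, $vu$ is invertible. Thus
\begin{equation}\label{split}
\mbox{\em if $\End((n,e))=k$, every nonzero $(n,e)\to(n,e')$ has a left inverse.}
\end{equation}

The next statement is known; see \cite{dj,mur} and \cite[section 1]{skr}. We prove it by the classical orthogonalization of the permutation characters of $S_n$. The point is that (\ref{split}) lets us carry it out on objects before semisimplicity is known.

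\begin{prop}\label{hecke}
For admissible $a$ the category $\Hc_a$ is semisimple. Its simple objects $L_\lambda$ are indexed by partitions and have only scalar endomorphisms, $L_{(n)}=(n,x_n)$, and $s_\lambda\mapsto[L_\lambda]$ is a ring isomorphism $\Sym\to K_0(\Hc_a)$.
\end{prop}
\begin{pf}
Take $K_0(\Hc_a)$ with respect to direct sums, with the bilinear form $\dim\Hom$. Define an additive map $\iota:\Sym\to K_0(\Hc_a)$ on the basis $h_\lambda$ by $\iota(h_\lambda)=[M_\lambda]$. By (\ref{gram}) it preserves the forms.

Fix $n$. By descending induction on the partition $\lambda$ of $n$ we find a summand $L_\lambda$ of $M_\lambda$ with class $\iota(s_\lambda)$. Suppose the $L_\mu$ with $\mu>\lambda$ have been found. They satisfy $\dim\Hom(L_\mu,L_\nu)=\delta_{\mu,\nu}$. Using (\ref{split}), split copies of them off $M_\lambda$ for as long as possible. As $H_n$ is finite-dimensional, we arrive at
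$$M_\lambda\simeq L_\lambda\oplus\bigoplus_{\mu>\lambda}L_\mu^{\oplus m_\mu},\qquad\Hom(L_\mu,L_\lambda)=0\quad(\mu>\lambda).$$
Here $m_\mu=\dim\Hom(L_\mu,M_\lambda)=\langle s_\mu,h_\lambda\rangle$, so $[L_\lambda]=\iota(s_\lambda)$ by (\ref{young}).

In particular $(n,1)=M_{(1^n)}$ is a direct sum of the $L_\lambda$, which have only scalar endomorphisms and no morphisms between them. So $H_n$ is a product of matrix algebras over $k$, the category is semisimple with simple objects $L_\lambda$, and $\iota$ is bijective. For any composition $\alpha$, the classes $[M_\alpha]$ and $\iota(h_\alpha)$ have the same scalar products with all $[M_\lambda]$ by (\ref{gram}), and so are equal. Since $M_\alpha\otimes M_\beta=M_{(\alpha,\beta)}$, the map $\iota$ is multiplicative.
\end{pf}

\section{associativity constraints}
Let $\psi$ be an associativity constraint for the tensor product of $\T$. Tensoring with $S^{(0)}X$ on either side is isomorphic to the identity functor, so this object is a unit for $\psi$. By the coherence theorem we may omit brackets \cite[Chapter 2]{egno}.

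Let $p$ be the projector of $X^{\otimes2}=S^{(2)}X\oplus\Lambda^2X$ onto the second summand, and let $p_i\in\End(X^{\otimes n})$ be $p$ acting on the factors $i,i+1$. We have
$$\End(X^{\otimes n})=\prod_\lambda\End(V_\lambda),\qquad V_\lambda=\Hom(S^\lambda X,X^{\otimes n}).$$
Whatever $\psi$ is, the rank of $p_i$ on $V_\lambda$ equals $\langle s_\lambda,e_2h_1^{n-2}\rangle$. On the spaces $V_{(3)},V_{(2,1)},V_{(1^3)}$, of dimensions $1,2,1$, the ranks are $0,1,1$. {\em Davydov's invariant} is
$$a(\psi)=\tr\big(p_1p_2\,|\,V_{(2,1)}\big).$$
With $a=a(\psi)$, both $p_1p_2p_1-ap_1$ and $p_2p_1p_2-ap_2$ act on these three spaces as $0,0,1-a$. So the $p_i$ satisfy (\ref{rel}), and we obtain a monoidal functor
$$F_\psi:\Hc_{a(\psi)}\longrightarrow(\T,\psi)$$
which sends $(n,e)$ to the image of $e$ in $X^{\otimes n}$.

A monoidal equivalence $(\T,\psi)\to(\T,\psi')$ preserves $X$, the only simple object whose tensor powers contain all simple objects. It therefore sends $p$ to $p$ or to $1-p$. On $V_{(2,1)}$ the operators $(1-p_1)(1-p_2)$ and $p_1p_2$ have equal traces. Thus the invariant is a map
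$$a:Ms(\T)\longrightarrow k$$
on the set $Ms(\T)$ of constraints up to monoidal equivalence.

The following observation does not use the value of $a$. Its last step, tensoring with an object of degree two, has a counterpart in the proof of \cite[Proposition 12]{dav}.

\begin{prop}\label{ker}
For any $\psi$ the common kernel $C_n\subset X^{\otimes n}$ of $p_1,\dots,p_{n-1}$ is isomorphic to $S^{(n)}X$.
\end{prop}
\begin{pf}
We have $C_1=X$. Let $n\geq2$. The $p_i$ vanish on $V_{(n)}$, so $C_n$ contains $S^{(n)}X$. The tensor product is exact, so $C_n$ lies in both $X\otimes C_{n-1}$ and $C_{n-1}\otimes X$. By induction the latter is $S^{(n)}X\oplus S^{(n-1,1)}X$. We therefore only have to exclude the equality $C_n=C_{n-1}\otimes X$. It would give, inside $X^{\otimes(n+1)}$,
$$C_{n-1}\otimes X\otimes X=C_n\otimes X\subset X\otimes C_{n-1}\otimes X=X\otimes C_n\subset\ker p_n .$$
But $p_n$ maps the left side onto $C_{n-1}\otimes\Lambda^2X\neq0$.
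\end{pf}

The next example explains the exceptional values. It is not used in the proof of the main result.

\begin{exam}{\rm
Suppose $a=a(\psi)\neq0$, and let $V=V_{(n-1,1)}$, a space of dimension $n-1$. By the Pieri rule each $p_i$ has rank one on $V$, say $p_i(v)=\xi_i(v)v_i$. The same rule shows that $s_{(n-1,1)}$ occurs in neither $e_2^2h_1^{n-4}$ nor $e_3h_1^{n-3}$. Hence on $V$ we have $p_ip_j=0$ for $|i-j|>1$ and $p_ip_{i+1}p_i=ap_i$. So the matrix $(\xi_i(v_j))$ is tridiagonal, with $\xi_i(v_i)=1$ and $\xi_i(v_{i+1})\xi_{i+1}(v_i)=a$. Its determinant $\delta_n$ satisfies $\delta_n=\delta_{n-1}-a\delta_{n-2}$ with $\delta_1=\delta_2=1$, whence $\delta_n=[n]/(1+q)^{n-1}$.

By Proposition \ref{ker} the $\xi_i$ form a basis of $V^*$. Its proof applies equally to the opposite category, where it shows that the $v_i$ form a basis of $V$. So $[n]\neq0$ for all $n$. Thus every nonzero value of the invariant is admissible.
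}\end{exam}

\begin{prop}\label{main}
Over any field $k$ of characteristic zero, the fibre of $a:Ms(\T)\to k$ over an admissible value has exactly one element. Moreover, any two constraints with this invariant are related by a monoidal structure on the identity functor.
\end{prop}
\begin{pf}
Let $a$ be admissible. By Proposition \ref{hecke} the functor $E:\T\to\Hc_a$ with $E(S^\lambda X)=L_\lambda$ is an equivalence, and the bifunctors $E(A\otimes B)$ and $E(A)\otimes E(B)$ take isomorphic values on simple objects. Choose an isomorphism between these bifunctors and pull back the constraint of $\Hc_a$. We get a constraint $\psi_a$ on $\T$ for which $E$ is monoidal.

Since $L_{(2)}=(2,1-p_1)$, the functor $E$ carries the projectors $p_i$ to the generators $p_i$. So (\ref{rel}) holds in $H_3$ with both parameters $a$ and $a(\psi_a)$. As $p_1\neq p_2$ by the basis theorem, $a(\psi_a)=a$. This proves existence.

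Now let $\psi$ be any constraint with $a(\psi)=a$, and consider the monoidal functor
$$F_\psi E:(\T,\psi_a)\longrightarrow(\T,\psi).$$
It sends $S^{(n)}X$ to the image of $x_n$, which is $C_n\simeq S^{(n)}X$ by Proposition \ref{ker}. The induced ring endomorphism of $\Sym$ thus fixes the generators $h_n$ and is the identity. Hence $F_\psi E$ preserves each simple object and is isomorphic to the identity functor. Transporting its monoidal structure along this isomorphism completes the proof.
\end{pf}

\end{document}
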